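\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}_L}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{The}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Ass}[Def]{Assumption}

\begin{document}

\begin{center}
{\Large A short proof of the ergodicity criteria for stationary product measures of conservative particle systems}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider particle systems on $\{0,\dots,N\}^S$ or $\N^S$ with generator
\[
Lf(\eta)=\sum_{x,y}p(x,y)b(\eta_x,\eta_y)\bigl(f(\eta-\delta_x+\delta_y)-f(\eta)\bigr).
\]
Kraaij classified their stationary product measures and gave criteria for these measures to be ergodic. We give short proofs of both results under the original hypotheses. Ergodicity follows from an estimate on time averages and from Bessel's inequality, without any coupling.

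The original proof passes through a general statement: a stationary measure of an interacting particle system is ergodic exactly when the sets preserved by all transitions are trivial. We show by an example that this statement is false. We prove a corrected version, which retains the equivalence for the product measures above and for reversible measures.
\end{abstract}

\section{Introduction}

The exclusion, zero range and misanthrope processes have stationary product measures whose parameters may vary from site to site \cite{Liggett,Andjel,Cocozza,BramsonLiggett}. Their ergodicity was studied by Sethuraman \cite{Sethuraman} with Dirichlet forms and, for reversible exclusion processes, by Jung \cite{Jung} with the basic coupling.

Kraaij \cite{Kraaij} treated these models together. In the numbering of the arXiv version, his proposition 1.15 identifies the stationary product measures and his theorem 1.16 gives the criteria for their ergodicity. The latter is deduced from his theorem 1.6, which asserts for general interacting particle systems (IPS) that ergodicity is equivalent to triviality of a $\sigma$-algebra $\G$. We prove the first two results in full, as proposition \ref{prop:stat} and theorem \ref{the:main}. The third cannot be proved as stated, because its `only if' half is false. Section \ref{sec:general} says what we prove in its place.

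\bigskip

In section \ref{sec:criterion} we pass from triviality of $\G$ to ergodicity. The use of the Dirichlet form for this comes from \cite{Sethuraman,Kraaij}. We evaluate it only on time averages of local functions, where it is of order $1/t$. This removes the need for the generator on $L^2$ and its core.

Section \ref{sec:stat} treats stationarity. One formula gives both directions of the classification, and also shows that ergodic product measures are trivial on $\G$.

Section \ref{sec:main} proves the main theorem and does not depend on section \ref{sec:stat}. It rests on a zero-one law whose statement is theorem 4.8 of \cite{Kraaij} and goes back to Mineka \cite{Mineka} and Aldous and Pitman \cite{AldousPitman}. The proof in \cite{Kraaij} uses a theorem on tail $\sigma$-algebras of inhomogeneous Markov chains, a succession of Mineka couplings and recurrence of random walks. We use only Bessel's inequality for the projections on single coordinates. These projections are familiar from H\'ajek \cite{Hajek}; for a related observation on Bernoulli trials see Pinelis \cite{Pinelis}. Two elementary estimates then replace the case distinctions and the study of the modes of the marginals in \cite{Kraaij}.

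Section \ref{sec:example} contains the counterexample and a complement on general IPS. The results on product measures do not use it.

\subsection{Main results}

Let $W$ be countable, let $S$ be countably infinite and put $E=W^S$. Enumerate $S$ and let $S_n$ consist of the first $n$ sites. Write $D$ for the bounded local functions, $\|\cdot\|$ for the supremum norm and $\overline D$ for the closure of $D$. For finite $T\subset S$ and $\zeta\in W^T$, the transformation $\theta=\theta_{T,\zeta}$ replaces $\eta_T$ by $\zeta$. It occurs at rate $c_\theta(\eta)=c_T(\eta,\zeta)$, so that
\[
Lf=\sum_\theta c_\theta\,(f\circ\theta-f),\qquad f\in D.
\]

\begin{Ass}\label{ass:gen}
The numbers $c_T=\sup_\eta\sum_\zeta c_T(\eta,\zeta)$ satisfy $\sup_x\sum_{T\ni x}c_T<\infty$. The closure of $L$, again written $L$, generates a strongly continuous semigroup $P_t$ on $\overline D$, which is the transition semigroup of a Markov process.
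\end{Ass}

This is the setting of \cite{Kraaij}, based on the construction in \cite[theorem I.3.9]{Liggett}. The core used there consists of the continuous $f$ with summable single-site variations. Freezing the coordinates outside $S_n$ approximates $f$ and $Lf$ uniformly, so $D$ is a core too.

A finite measure $\nu$ is stationary if and only if $\int Lf\dd\nu=0$ for all $f\in D$ \cite[proposition 4.9.2]{EK}. Let $\mathcal I(L)$ be the set of stationary probability measures. For $\mu\in\mathcal I(L)$, each $P_t$ is a contraction of $L^1(\mu)$ and $L^2(\mu)$. A measurable set $A$ is \emph{invariant} if $P_t\1_A=\1_A$ a.s.\ for each $t$, and $\mu$ is \emph{ergodic} if invariant sets have measure $0$ or $1$. A Hilbert space contraction and its adjoint have the same fixed vectors, so
\begin{equation}\label{eq:inv}
A\text{ is invariant}\iff\1_A\mu\text{ is stationary}\iff\int_ALf\dd\mu=0\text{ for all }f\in D.
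\end{equation}
We also use the mean ergodic theorem \cite[section VIII.7]{DS}: for $u\in L^2(\mu)$, the averages $t^{-1}\int_0^tP_su\dd s$ converge in $L^2(\mu)$ as $t\to\infty$.

\subsection{Ergodicity for general IPS}\label{sec:general}

Call $\eta\to\theta\eta$ a \emph{move} if $c_\theta(\eta)>0$. As in \cite{Kraaij} we require the following.

\begin{Ass}\label{ass:return}
Every move can be undone by finitely many moves.
\end{Ass}

\begin{Def}
Let $\sim$ be the equivalence relation generated by the moves, and let $[B]$ be the union of the classes that meet $B\subset E$. Let $\G$ be the $\sigma$-algebra of measurable $G$ with $[G]=G$. A measure $\mu$ is \emph{nonsingular} if $\mu(B)=0$ implies $\mu([B])=0$.
\end{Def}

There are countably many $\theta$, so $[B]$ is measurable if $B$ is. By assumption \ref{ass:return} and iteration, $\mu$ is nonsingular as soon as
\begin{equation}\label{eq:ns}
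\int c_\theta\,(\1_B\circ\theta)\dd\mu=0\qquad\text{for all $\theta$ and all $\mu$-null sets $B$.}
\end{equation}
We call $\mu$ \emph{reversible} if it satisfies detailed balance, that is, if the measure $M(\mathrm d\eta,\mathrm d\xi)=\mu(\mathrm d\eta)\sum_\theta c_\theta(\eta)\delta_{\theta\eta}(\mathrm d\xi)$ is symmetric.

\begin{The}\label{the:general}
Let $\mu\in\mathcal I(L)$.
\begin{enumerate}[(a)]
\item If $\mu$ is nonsingular and $\G$ is trivial under $\mu$, then $\mu$ is ergodic.
\item If $\mu$ is reversible, then ergodicity of $\mu$ is equivalent to triviality of $\G$.
\end{enumerate}
\end{The}

In the usual models nonsingularity is automatic. The converse of (a) is a different matter.

\begin{Prop}\label{prop:limits}
\begin{enumerate}[(a)]
\item There is a spin flip system, with rates in $[1,3]$ and satisfying the assumptions above, whose only stationary measure is ergodic but not trivial on $\G$.
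\item Every $\mu\in\mathcal I(L)$ is nonsingular provided that, for each $x\in S$,
\begin{equation}\label{eq:influence}
\sum_T\ \sup_{\eta=\xi\text{ off }x}\ \sum_\zeta|c_T(\eta,\zeta)-c_T(\xi,\zeta)|<\infty.
\end{equation}
\end{enumerate}
\end{Prop}

Part (a) disproves theorem 1.6 and corollary 1.11(a) of \cite{Kraaij}. Part (b) gives the `if' half of that theorem for all stationary measures of systems satisfying \eqref{eq:influence}. These include finite range systems, translation invariant systems on $\Z^d$ under Liggett's conditions, and the conservative systems below.

Two questions are left undecided here. One is the `if' half for measures that fail to be nonsingular. The other is the `only if' half for stationary measures of conservative systems that are neither reversible nor of the product form below.

\subsection{Results on product measures}

Let $W=\{0,\dots,N\}$ or $W=\N$, put $\eta^{x,y}=\eta-\delta_x+\delta_y$ and take
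\begin{equation}\label{eq:L}
Lf(\eta)=\sum_{x\ne y}p(x,y)b(\eta_x,\eta_y)\bigl(f(\eta^{x,y})-f(\eta)\bigr).
\end{equation}
The hypotheses are those of \cite{Kraaij}.

\begin{Ass}
The kernel $p$ is irreducible and of finite range, and $C_p=\sup_x\sum_y(p(x,y)+p(y,x))<\infty$. The function $b$ is bounded. It is positive, except that $b(0,\cdot)=0$ and, for finite $W$, $b(\cdot,N)=0$.
\end{Ass}

For $k\in W$ put $a_k=\prod_{i=0}^{k-1}b(1,i)/b(i+1,0)$. In particular $a_0=a_1=1$.

\begin{Ass}
We have $I:=\inf_ka_k/a_{k+1}>0$ and, whenever all indices lie in $W$,
\begin{equation}\label{eq:ab}
a_ja_i\,b(j,i)=a_{i+1}a_{j-1}\,b(i+1,j-1).
\end{equation}
\end{Ass}

Equation \eqref{eq:ab} is the condition of Cocozza-Thivent \cite{Cocozza}, assumption 1.12 in \cite{Kraaij}, with the denominators cleared. Note that $I\le1$. Let $\lambda^*=\liminf_ka_k/a_{k+1}$ if $W=\N$, and $\lambda^*=\infty$ otherwise. For $0<s<\lambda^*$ and $\lambda\in(0,\lambda^*)^S$ define
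\[
\pi_s(k)=\frac{a_ks^k}{\sum_ja_js^j},\qquad\mu_\lambda=\bigotimes_{x\in S}\pi_{\lambda_x}.
\]
Allowing zeros in $\lambda$ adds only one stationary measure. Indeed, if $\mu_\lambda$ is stationary and $\lambda_y=0$, then $\int L\1_{\{\eta_y>0\}}\dd\mu_\lambda=0$ forces $\lambda_x=0$ whenever $p(x,y)>0$, and so $\lambda\equiv0$. This point mass is ergodic, and has to be excluded from the criteria both here and in \cite{Kraaij}.

Let $Y_n=\sum_{x\in S_n}\eta_x$ and $\mathcal H=\bigcap_n\sigma(Y_m:m\ge n)$.

\begin{Lem}\label{lem:classes}
For the generator \eqref{eq:L}, assumption \ref{ass:return} holds, and $\eta\sim\xi$ if and only if $\eta-\xi$ has finite support and sum zero. Moreover $\G=\mathcal H$, and every $\mu_\lambda$ is nonsingular.
\end{Lem}

Write $J(x,y)=\lambda_xp(x,y)-\lambda_yp(y,x)$.

\begin{Prop}\label{prop:stat}
The measure $\mu_\lambda$ is stationary if and only if $\sum_yJ(x,y)=0$ for all $x$ and one of the following holds:
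\begin{enumerate}[(a)]
\item $b(n,k)=b(n,0)$ for all $n,k$;
\item $b(n,k)-b(k,n)=b(n,0)-b(k,0)$ for all $n,k$, and $\lambda_x=\lambda_y$ whenever $J(x,y)\ne0$;
\item $J\equiv0$.
\end{enumerate}
In that case $\mu_\lambda$ is ergodic if and only if it is trivial on $\mathcal H$.
\end{Prop}

We come to the main theorem.

\begin{The}\label{the:main}
Suppose that $\mu_\lambda$ is stationary.
\begin{enumerate}[(a)]
\item For finite $W$, $\mu_\lambda$ is ergodic if and only if $\sum_x\lambda_x\wedge\lambda_x^{-1}=\infty$.
\item Let $W=\N$. Suppose that $\lambda^*<\infty$, or that there is a finite set $\mathfrak D$ of positive integers with $\gcd\mathfrak D=1$ and
\begin{equation}\label{eq:ratio}
\sup_{k\ge d}\frac{a_k^2}{a_{k-d}a_{k+d}}<\infty\qquad\text{for all }d\in\mathfrak D.
\end{equation}
Then $\mu_\lambda$ is ergodic if and only if $\sum_x\lambda_x=\infty$.
\item For $W=\N$, the condition $\sum_x\lambda_x\wedge\lambda_x^{-1}=\infty$ always implies that $\mu_\lambda$ is ergodic.
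\end{enumerate}
\end{The}

\textit{Remark.} The proof of theorem \ref{the:main} does not use that $p$ has finite range.

\section{Proof of theorem \ref{the:general} and lemma \ref{lem:classes}}\label{sec:criterion}

\begin{proof}[Proof of lemma \ref{lem:classes}]
If $\eta^{x,y}\in E$, then it can be reached from $\eta$ by moves. To see this, use induction on the length of a shortest $p$-path from $x$ to $y$, and let $z$ be an interior site of the path. If $z$ is not full, send a particle from $x$ to $z$ and then one from $z$ to $y$. If $z$ is full, do this in the opposite order. This gives assumption \ref{ass:return} and the description of $\sim$.

The $\sigma$-algebra $\sigma(Y_m:m\ge n)$ is generated by $Y_n$ and the $\eta_x$ with $x\notin S_n$. It therefore consists of the measurable sets that are unchanged by rearranging the particles inside $S_n$. Intersecting over $n$ gives $\mathcal H=\G$.

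Finally $[B]\subset\bigcup_\theta\theta^{-1}B$, and $\mu_\lambda(\theta_{T,\zeta}^{-1}B)=\mu_\lambda(B\mid\eta_T=\zeta)$ vanishes if $B$ is null.
\end{proof}

\begin{proof}[Proof of theorem \ref{the:general}]
(a) For $f\in D$ we have $L(f^2)-2fLf=\sum_\theta c_\theta(f\circ\theta-f)^2$. Integration gives, for every $\theta$,
\begin{equation}\label{eq:energy}
\int c_\theta\,(f\circ\theta-f)^2\dd\mu\le-2\int fLf\dd\mu.
\end{equation}
Both sides are continuous for the norm $\|f\|+\|Lf\|$, so \eqref{eq:energy} holds on the whole domain of $L$.

Fix $u\in D$ and let $f_t=t^{-1}\int_0^tP_su\dd s$. Then $Lf_t=(P_tu-u)/t$, so
\[
\int c_\theta\,(f_t\circ\theta-f_t)^2\dd\mu\le\frac{4\|u\|^2}{t}.
\]
By the mean ergodic theorem we can choose $t_n\ge n^2$ such that $f_{t_n}$ converges a.s. Put $h=\limsup_nf_{t_n}$ on all of $E$. The bounds are summable along $t_n$, so for $\eta$ outside a null set $B$ no move from $\eta$ changes $h$. Hence $h\1_{E\setminus[B]}$ is $\G$-measurable. As $[B]$ is null and $\G$ is trivial, $h$ is a.s.\ constant, and the constant is $\int u\dd\mu$.

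If $A$ is invariant, then by \eqref{eq:inv}
\[
\int_Au\dd\mu=\int_Af_{t_n}\dd\mu\longrightarrow\mu(A)\int u\dd\mu.
\]
This holds for all $u\in D$, so $\1_A=\mu(A)$ a.s.

(b) If $B$ is null, then $M(E\times B)=M(B\times E)=0$. This is \eqref{eq:ns}, so (a) applies. Conversely, for $G\in\G$ and $f\in D$, symmetry gives
\[
\int_GLf\dd\mu=\int_{G\times G}(f(\xi)-f(\eta))\,M(\mathrm d\eta,\mathrm d\xi)=0.
\]
So every $G\in\G$ is invariant.
\end{proof}

\section{Proof of proposition \ref{prop:stat}}\label{sec:stat}

Let $\E$ denote expectation under $\mu_\lambda$. Summing over $\eta_x,\eta_y$ and using \eqref{eq:ab}, we get for bounded measurable $F$ and $x\ne y$
\begin{equation}\label{eq:change}
\lambda_x^{-1}\E[b(\eta_x,\eta_y)F(\eta^{x,y})]=\lambda_y^{-1}\E[b(\eta_y,\eta_x)F(\eta)].
\end{equation}
For finite $\Lambda\subset S$ define
\[
V_{xy}=V_{yx}=J(x,y)\Bigl(\frac{b(\eta_x,\eta_y)}{\lambda_x}-\frac{b(\eta_y,\eta_x)}{\lambda_y}\Bigr),\qquad V_\Lambda=\sum_{\{x,y\}\cap\Lambda\ne\emptyset}V_{xy}.
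\]
The sum is over unordered pairs and has finitely many nonzero terms. Let $f\in D$ depend only on $\eta_\Lambda$ and let $G\in\mathcal H$. Jumps do not change $\1_G$, so \eqref{eq:change} with $F=\1_Gf$ yields
\begin{equation}\label{eq:adjoint}
\E[\1_GLf]=-\E[\1_GfV_\Lambda].
\end{equation}

Put $\beta(n,k)=b(n,k)-b(n,0)$, which vanishes if $n=0$ or $k=0$. One of (a), (b), (c) holds if and only if
\begin{equation}\label{eq:beta}
J(x,y)\Bigl(\frac{\beta(n,k)}{\lambda_x}-\frac{\beta(k,n)}{\lambda_y}\Bigr)=0\qquad\text{for all }x,y,n,k.
\end{equation}
Each of the three clearly implies \eqref{eq:beta}. Conversely, if $\beta\not\equiv0$ and $J(x,y)\ne0$, then two applications of \eqref{eq:beta} give $\beta=(\lambda_x/\lambda_y)^2\beta$. So $\lambda_x=\lambda_y$ and $\beta$ is symmetric, as (b) requires.

\begin{proof}[Proof of necessity]
Let $\Lambda$ contain $x$ and all $z$ with $J(x,z)\ne0$. Stationarity and \eqref{eq:adjoint} with $G=E$ give $\E[V_\Lambda\mid\eta_\Lambda]=0$. By independence, pairs not containing $x$ contribute terms that do not depend on $\eta_x$. Hence $\sum_zV_{xz}$ does not depend on $\eta_x$ either. Let $\eta_y=k$, let all sites other than $x,y$ be empty, and compare $\eta_x=n$ with $\eta_x=0$:
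\[
\frac{b(n,0)}{\lambda_x}\sum_zJ(x,z)+J(x,y)\Bigl(\frac{\beta(n,k)}{\lambda_x}-\frac{\beta(k,n)}{\lambda_y}\Bigr)=0.
\]
The choice $n=1$, $k=0$ gives $\sum_zJ(x,z)=0$, and what remains is \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of sufficiency and of the last assertion]
We show that \eqref{eq:adjoint} is zero. This is clear in case (c). In the other cases put $v_x=b(\eta_x,0)/\lambda_x$. By \eqref{eq:beta}, $V_{xy}=J(x,y)v_x+J(y,x)v_y$. For $x\in\Lambda$ the coefficient of $v_x$ in $V_\Lambda$ is $\sum_yJ(x,y)=0$. Thus
\begin{equation}\label{eq:boundary}
\E[\1_GfV_\Lambda]=\sum_{x\notin\Lambda}w_x\sum_{y\in\Lambda}J(x,y),\qquad w_x=\E[\1_Gfv_x].
\end{equation}
Let $x,x'\notin\Lambda$. In case (a), \eqref{eq:change} gives $w_x=w_{x'}$. In case (b) the same holds if $\lambda_x=\lambda_{x'}$, because exchanging the two coordinates preserves $\mu_\lambda$, $G$ and $f$.

Partition $S$ into a single block in case (a), and into the level sets of $\lambda$ in case (b). For each block $U$, $w$ is constant on $U\setminus\Lambda$. Since $J$ is antisymmetric and vanishes between different blocks,
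\[
\sum_{x\in U\setminus\Lambda}\sum_{y\in\Lambda}J(x,y)=\sum_{y\in U\cap\Lambda}\sum_{x\in S}J(x,y)-\sum_{x,y\in U\cap\Lambda}J(x,y)=0.
\]
So \eqref{eq:boundary} vanishes. Taking $G=E$ shows that $\mu_\lambda$ is stationary. By \eqref{eq:inv} every $G\in\mathcal H$ is then invariant, so ergodicity implies triviality of $\mathcal H$. The converse is theorem \ref{the:general}(a) together with lemma \ref{lem:classes}.
\end{proof}

\section{Proof of theorem \ref{the:main}}\label{sec:main}

Define the overlap of $\pi_s$ with its shift by $d$ as
\[
q_d(s)=\sum_{k:\ k,\,k+d\in W}\pi_s(k)\wedge\pi_s(k+d)\le1.
\]

\begin{Lem}\label{lem:01}
Suppose that $\sum_xq_d(\lambda_x)=\infty$ for $d=1$, or that $W=\N$ and this holds for a set of $d$ with greatest common divisor $1$. Then $\mathcal H$ is trivial under $\mu_\lambda$.
\end{Lem}

\begin{proof}
Fix $G\in\mathcal H$ and a finite nonempty $\Lambda\subset S$. On the event that $\Lambda$ holds $n$ particles, $\1_G$ equals a function $u_n$ of the coordinates outside $\Lambda$. For $x\notin\Lambda$ put
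\[
m(n)=\E[u_n],\qquad e_{n,x}(k)=\E[u_n\mid\eta_x=k]-m(n).
\]
The variable $e_{n,x}(\eta_x)$ is the projection of $u_n$ on the centred functions of $\eta_x$. These subspaces of $L^2(\mu_\lambda)$ are mutually orthogonal, so by Bessel's inequality
\begin{equation}\label{eq:bessel}
\sum_{x\notin\Lambda}\sum_k\pi_{\lambda_x}(k)\,e_{n,x}(k)^2\le1.
\end{equation}
Let $n$ and $n+d$ be possible particle numbers in $\Lambda$, and let $k,k+d\in W$. Moving $d$ particles from $\Lambda$ to $x$ does not change $\1_G$. Hence $\E[u_{n+d}\mid\eta_x=k]=\E[u_n\mid\eta_x=k+d]$, that is,
\[
m(n+d)-m(n)=e_{n,x}(k+d)-e_{n+d,x}(k).
\]
Square this, multiply by $\pi_{\lambda_x}(k)\wedge\pi_{\lambda_x}(k+d)$ and sum over $k$ and $x$. By \eqref{eq:bessel},
\[
\bigl(m(n+d)-m(n)\bigr)^2\sum_{x\notin\Lambda}q_d(\lambda_x)\le4.
\]
So $m$ has period $d$ whenever the series diverges. A function on $\N$ with periods $d<d'$ also has period $d'-d$, so under either hypothesis $m$ is constant. Since $\mu_\lambda(G\mid\eta_\Lambda)=m(\sum_{x\in\Lambda}\eta_x)$, the event $G$ is independent of $\eta_\Lambda$ for every $\Lambda$, and therefore of itself.
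\end{proof}

The definition of $I$ gives
\begin{equation}\label{eq:I}
\pi_s(k+1)\le(s/I)\,\pi_s(k).
\end{equation}

\begin{proof}[Proof that divergence implies ergodicity]
By theorem \ref{the:general}(a) and lemma \ref{lem:classes}, it suffices to verify the hypothesis of lemma \ref{lem:01}. From \eqref{eq:I} and $\pi_s(0)\le1/(1+s)$ we get
\[
q_1(s)\ge\Bigl(1\wedge\frac Is\Bigr)(1-\pi_s(0))\ge\frac{s\wedge I}{1+s}\ge\frac I2\,(s\wedge s^{-1}).
\]
This settles (a) and (c). It also settles (b) when $\lambda$ is bounded, since then $\lambda_x\wedge\lambda_x^{-1}$ is at least a positive constant times $\lambda_x$.

In the remaining case of (b), $\lambda$ is unbounded, so $\lambda^*=\infty$ and \eqref{eq:ratio} holds. Fix $d\in\mathfrak D$ and choose $K\ge1$ with $\pi_s(k)^2\le K^2\pi_s(k-d)\pi_s(k+d)$ for all $s$ and all $k\ge d$. One of the two numbers $\pi_s(k\pm d)$ is then at least $\pi_s(k)/K$, whence
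\[
\pi_s(k)/K\le\pi_s(k-d)\wedge\pi_s(k)+\pi_s(k)\wedge\pi_s(k+d).
\]
Summing over $k\ge d$ gives $2Kq_d(s)\ge1-\sum_{k<d}\pi_s(k)$. The right side tends to $1$ as $s\to\infty$, because $\pi_s(k)\le a_ks^{k-d}/a_d$. As $\lambda$ is unbounded, $\sum_xq_d(\lambda_x)=\infty$.
\end{proof}

For the converse we use the conserved particle count known from the exclusion process \cite[section VIII.2]{Liggett}.

\begin{proof}[Proof that convergence implies non-ergodicity]
Suppose that the series in (a) or (b) converges. Let $\xi_x=N$ if $W$ is finite and $\lambda_x\ge1$, and let $\xi_x=0$ otherwise. Then $\varepsilon_x=\mu_\lambda(\eta_x\ne\xi_x)$ is summable. Indeed $1-\pi_s(0)\le s/I$ by \eqref{eq:I}, and for finite $W$ we have $\pi_s(k)\le a_k/(a_Ns)$ when $k<N$ and $s\ge1$.

Consequently $\xi$ has positive mass, and so does any configuration that differs from $\xi$ at exactly one site. The class $G$ of $\xi$ thus has $0<\mu_\lambda(G)<1$. We show that it is invariant.

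Let $r_x$ be the mean total rate of jumps from or to $x$, and put $C=C_p\|b\|$. The event $\{\eta_x\ne\xi_x\}$ contributes at most $C\varepsilon_x$ to $r_x$. The event $\{\eta_x=\xi_x\}$ contributes the mean rate at which it is left. By stationarity this equals the mean rate at which it is entered, which is at most $C\varepsilon_x$. So $r_x\le2C\varepsilon_x$.

Let $g_n$ be the indicator of $\{Y_n(\eta)=Y_n(\xi)\}$. Only jumps with an endpoint outside $S_n$ can change it, so
\[
\E|P_tg_n-g_n|\le t\,\E|Lg_n|\le t\sum_{x\notin S_n}r_x\longrightarrow0.
\]
By Borel--Cantelli $g_n\to\1_G$ a.s., and hence $P_t\1_G=\1_G$ a.s.
\end{proof}

\section{A counterexample and the proof of proposition \ref{prop:limits}}\label{sec:example}

A tail variable can change in time although no single transition changes it. This happens in the rotating states of Jahnel and K\"ulske \cite{JK}, which suggested the following elementary example.

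\begin{proof}[Proof of proposition \ref{prop:limits}(a)]
Take $S=\N$ and $W=\{-1,1\}$. Let the spin at $0$ flip at rate $1$, and the spin at $x\ge1$ at rate $2-\eta_0\eta_x$. The rates lie in $[1,3]$ and each depends on at most two spins. So \cite[theorem I.3.9]{Liggett} applies, assumption \ref{ass:return} holds, and $\G$ is the tail $\sigma$-algebra.

For each $n$, $(\eta_0,\dots,\eta_n)$ is an irreducible finite Markov chain. Hence there is exactly one stationary measure $\mu$, and it is ergodic by \eqref{eq:inv}. We have $L\eta_0=-2\eta_0$ and $L(\eta_0\eta_n)=2-6\eta_0\eta_n$ for $n\ge1$. Therefore $\E_\mu[\eta_0]=0$ and
\[
\tfrac13=\E_\mu[\eta_0\eta_n]\le\E_\mu\bigl|\E_\mu[\eta_0\mid\eta_n,\eta_{n+1},\dots]\bigr|.
\]
If the tail were trivial, the right side would tend to $0$ by backward martingale convergence.
\end{proof}

\textit{Remark.} The argument in \cite{Kraaij} extends the convergence of the finite volume semigroups from $\overline D$ to $L^2(\mu)$. This is the step that fails, as these semigroups need not preserve $\mu$.

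\begin{proof}[Proof of proposition \ref{prop:limits}(b)]
Fix $\theta=\theta_{T,\zeta}$ and write $\Theta f=f\circ\theta$. There is a constant $K$ with $\|L\Theta f-\Theta Lf\|\le K\|f\|$ for $f\in D$. Indeed, transformations on sets disjoint from $T$ commute with $\theta$, so their contribution is bounded by \eqref{eq:influence}, summed over $x\in T$. The contribution of the others is bounded by assumption \ref{ass:gen}.

For $\alpha>0$ consider the Markov kernel $R_\alpha=\int_0^\infty\alpha e^{-\alpha t}P_t\dd t=(1-L/\alpha)^{-1}$. We claim that for all measurable $u:E\to[0,1]$
\begin{equation}\label{eq:two}
\|R_\alpha\Theta u-\Theta R_\alpha u\|\le\frac K\alpha,\qquad
\int c_\theta\,(\Theta R_\alpha u-R_\alpha u)^2\dd\mu\le2\alpha\int u\dd\mu.
\end{equation}
Both inequalities are preserved under pointwise limits of $u$, so it suffices to prove them for local $u$. If $v=f-Lf/\alpha$ with $f\in D$, then $\|f\|\le\|v\|$ and
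\[
\|R_\alpha\Theta v-\Theta R_\alpha v\|=\alpha^{-1}\|R_\alpha(L\Theta f-\Theta Lf)\|\le K\|v\|/\alpha.
\]
Such $v$ are dense in $\overline D$ because $D$ is a core, and the first inequality follows. The second is \eqref{eq:energy} for $f=R_\alpha u$, since $-fLf=\alpha f(u-f)\le\alpha u$.

Now take $u=\1_B$ with $\mu(B)=0$. By stationarity $R_\alpha u=0$ a.s. The second inequality in \eqref{eq:two} gives $c_\theta\,\Theta R_\alpha u=0$ a.s., and the first then gives $\int c_\theta\,R_\alpha\Theta u\dd\mu\le c_TK/\alpha$. As $\alpha\to\infty$, $R_\alpha\Theta u\to\Theta u$ in $L^2(\mu)$ by strong continuity. This proves \eqref{eq:ns}.
\end{proof}

\end{document}
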